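\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{mythm}{Theorem}
\renewcommand{\themythm}{\Alph{mythm}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Int}{Int}
\newcommand{\scal}{\mathrm{scal}}
\newcommand{\C}{\mathbb C}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Nearly K\"ahler Manifolds of Non-Negative Curvature]
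{A Curvature Characterization of Homogeneous Nearly K\"ahler Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a complete strict nearly K\"ahler manifold is locally homogeneous if and only if its
canonical Hermitian connection has non-negative sectional curvature. This is the nearly K\"ahler
counterpart of a theorem of Gray on K\"ahler manifolds. In dimension six it singles out the four
homogeneous examples by one inequality for the Riemannian curvature. The proof rests on a strong
maximum principle on the bundle of highest root vectors of the holonomy algebra.
\end{abstract}

\maketitle

\section{Introduction}

Einstein metrics of non-negative curvature are expected to be very rigid. Berger \cite{berger2}
showed that a compact K\"ahler-Einstein manifold of positive sectional curvature is a complex
projective space. Gray \cite{gray3} proved that a compact K\"ahler manifold with constant scalar
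curvature and non-negative sectional curvature is locally symmetric. Local symmetry was later obtained
by Brendle \cite{brendle} for compact Einstein manifolds of non-negative isotropic curvature, and by Brendle
and Semmelmann \cite{bsem} for positive quaternionic K\"ahler manifolds of non-negative sectional
curvature.

An almost Hermitian manifold $(M,g,J)$ with Levi-Civita connection $\nabla$ is \textit{nearly
K\"ahler} if $(\nabla_XJ)X=0$ for every vector $X$. It is \textit{strict} if $\nabla_XJ\neq0$
whenever $X\ne0$. The models of this geometry are the $3$-symmetric spaces of Wolf and Gray \cite{wg}.
Building on work of Nagy \cite{nagy2}, Butruille \cite{butruille} proved that they exhaust the
simply connected homogeneous strict examples. In dimension six these are
\begin{equation}\label{four}
\mathbb S^6,\qquad \mathbb S^3\times\mathbb S^3,\qquad \mathbb{CP}^3,\qquad
\mathbb F_{1,2}=\mathrm{SU}(3)/\mathrm T^2, \tag{$\ast$}
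\end{equation}
each with a normal homogeneous metric. Foscolo and Haskins \cite{fh} constructed inhomogeneous
nearly K\"ahler structures on $\mathbb S^6$ and $\mathbb S^3\times\mathbb S^3$.

This leaves the problem of deciding which curvature conditions force homogeneity. Positivity and pinching of
holomorphic curvatures were studied by Gray \cite{gray1,gray2}. Brendle's theorem applies in dimension six, but
its hypothesis excludes every space in \eqref{four} except the sphere. We give a condition that is both
necessary and sufficient, in every dimension. It is expressed through the \textit{canonical Hermitian
connection}
$$D_XY=\nabla_XY-\tfrac12J(\nabla_XJ)Y.$$
Write $R$ for the curvature tensor of $D$. On an orthonormal pair, the sectional curvatures $\sigma^D$
of $D$ and $\sigma$ of $\nabla$ are related by
\begin{equation}\label{sec}
\sigma^D(X,Y)=\sigma(X,Y)-\tfrac14|(\nabla_XJ)Y|^2.
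\end{equation}

\begin{definition}
The canonical orthogonal bisectional curvature is
$$B(X,Y):=\sigma^D(X,Y)+\sigma^D(X,JY),$$
where $X$ and $Y$ are unit vectors and $Y$ is perpendicular to $X$ and $JX$.
\end{definition}

On a K\"ahler manifold $B$ is the usual orthogonal bisectional curvature. All manifolds below are connected
and without boundary. Our main result is the following.

\begin{mythm}\label{thmA}
For a complete strict nearly K\"ahler manifold $(M,g,J)$ the following are equivalent:
\begin{enumerate}[(i)]
\item $B\ge0$.
\item $D$ has non-negative sectional curvature.
\item $D$ has non-negative curvature operator.
\item $DR=0$.
\item The universal cover of $M$ is a homogeneous nearly K\"ahler manifold.
\end{enumerate}
\end{mythm}

No assumption on the Ricci tensor is made. In dimension six the correction term in \eqref{sec} is
determined by the scalar curvature, and Theorem \ref{thmA} becomes a statement about Riemannian curvature.

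\begin{mythm}\label{thmB}
A complete strict nearly K\"ahler $6$-manifold is covered by one of the spaces \eqref{four} if and
only if
$$\sigma(X,Y)+\sigma(X,JY)\ge\frac{\scal}{60}$$
for all unit vectors $X,Y$ with $Y$ perpendicular to $X$ and $JX$.
\end{mythm}

For a lower bound on all sectional curvatures one can go slightly below this threshold.

\begin{mythm}\label{thmC}
There is $\varepsilon>0$ such that every complete strict nearly K\"ahler $6$-manifold with
$\sigma\ge(1-\varepsilon)\,\scal/120$ is the round $\mathbb S^6$ or the homogeneous nearly K\"ahler
$\mathbb{CP}^3$.
\end{mythm}

We do not decide whether the weaker assumption $\sigma\ge0$ already forces local homogeneity; see
Section \ref{final}.

Section \ref{sec2} contains a maximum principle for symmetric endomorphisms of a bundle of simple Lie
algebras. In Section \ref{sec3} we split the curvature of $D$ into pieces to which this principle applies,
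and prove Theorems \ref{thmA}, \ref{thmB} and \ref{thmC}.

\section{A strong maximum principle for highest root vectors}\label{sec2}

The argument of this section combines three known devices. These are Wilking's Lie algebraic
inequality \cite{wilking}, Brendle's idea of shifting an Einstein curvature operator by a multiple of the
identity \cite{brendle}, and Bony's maximum principle in the form given by Brendle and Schoen \cite{bs}.

\subsection{Symmetric endomorphisms of a Lie algebra}
Let $\fk$ be a compact simple Lie algebra with an invariant inner product, and let $\Int(\fk)$ be its adjoint
group. Let $S\in\Sym^2\fk$ have eigenvalues $s_\alpha$ and orthonormal eigenvectors $\xi_\alpha$. Put
$A_\alpha=\ad\xi_\alpha$ and, for $S'\in\Sym^2\fk$,
$$S\#S':=\sum_\alpha s_\alpha A_\alpha S'A_\alpha^{T},\qquad Q(S):=2S^2+S\#S.$$
Up to normalization these are Hamilton's operations \cite{hamilton}. With the same notation for $S'$,
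$$\la(S\#S')\eta,\eta\ra=\sum_{\alpha,\beta}s_\alpha s'_\beta\la[\xi_\alpha,\xi'_\beta],\eta\ra^2,$$
so $\#$ is symmetric. By Schur's lemma $I\#I=cI$ with $c>0$.

We say that $W\in\Sym^2\fk$ is \textit{of Weyl type} if $W\#I=-2W$. Taking traces gives $c\tr W=-2\tr W$, so
such a $W$ is trace-free. Moreover, as in B\"ohm and Wilking \cite{bw}, the mixed terms cancel in
\begin{equation}\label{shift}
Q(W+tI)=Q(W)+(c+2)t^2I,\qquad t\in\mathbb R.
\end{equation}

Extend the inner product to a Hermitian one on $\fk_\C$. Let $\cO\subset\fk_\C\setminus\{0\}$ be the
orbit of a highest root vector under the complex adjoint group. It is a connected complex submanifold and a
cone, it spans $\fk_\C$, and $\Int(\fk)$ is transitive on its projectivization. Its tangent space at $E$ is
$\im(\ad E)$.

\begin{lemma}\label{average}
Let $W\in\Sym^2\fk$ be trace-free. If the function $\la WE,E\ra$ does not change sign on $\cO$, then $W=0$.
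\end{lemma}

\begin{proof}
The average of $W$ under $\Int(\fk)$ is zero by Schur's lemma. Hence the function has mean value zero on every
$\Int(\fk)$-orbit, and so it vanishes on $\cO$. Now $\la WE,E'\ra$ is holomorphic in $E\in\cO$, antiholomorphic
in $E'\in\cO$, and zero on the diagonal. It therefore vanishes identically. Since $\cO$ spans, $W=0$.
\end{proof}

For $E\in\cO$, let $\delta(S,E)$ be the least $\delta\ge0$ such that $\la Sv,v\ra\ge-\delta|v|^2$ for all
$v\in\im(\ad E)$. This number is controlled by the second derivatives of $u(E)=\la SE,E\ra$ along $\cO$. Indeed,
if $v=[z,E]$, then the holomorphic curve $E(t)=\exp(t\ad z)E$ lies in $\cO$ and
\begin{equation}\label{levi}
\partial_t\partial_{\bar t}\,u(E(t))\big|_{t=0}=\la Sv,v\ra.
\end{equation}
In particular, $\delta(S,E)=0$ at a minimum point of $u$ on $\cO$.

\begin{lemma}{\bf (Wilking).}\label{wilk}
For $S\in\Sym^2\fk$ and $E\in\cO$,
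$$\la Q(S)E,E\ra\ge-3\,\delta(S,E)\,\|S\|\,|\ad E|^2,$$
where $\|\cdot\|$ is the operator norm and $|\cdot|$ the Hilbert-Schmidt norm.
\end{lemma}

\begin{proof}
Put $A=\ad E$ and $\delta=\delta(S,E)\le\|S\|$. We have $\la S^2E,E\ra\ge0$ and
$$\la(S\#S)E,E\ra=\sum_\alpha s_\alpha\la SA\xi_\alpha,A\xi_\alpha\ra=\tr(SA^*SA).$$
Since $A^*=-\ad\bar E$, the space $\im A^*$ is the complex conjugate of $\im A$. As $S$ is real, the
Hermitian form of $S+\delta I$ is non-negative on both spaces. Thus $A^*(S+\delta I)A$ is a non-negative operator with
image in $\im A^*$, and
$$0\le\tr\bigl((S+\delta I)A^*(S+\delta I)A\bigr)\le\tr(SA^*SA)+\bigl(2\delta\|S\|+\delta^2\bigr)|A|^2.$$
The assertion follows.
\end{proof}

\subsection{The maximum principle}
We need the following degenerate strong maximum principle \cite[Proposition 4]{bs}.

\begin{theorem}{\bf (Bony, Brendle-Schoen).}\label{bony}
Let $X_1,\dots,X_n$ be smooth vector fields on an open set $\Omega\subset\mathbb R^N$. Let $u\ge0$ be a smooth
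function on $\Omega$ such that, for some constant $C>0$,
$$\sum_{j=1}^n\partial^2u(X_j,X_j)\le C\Bigl(-\inf_{|\zeta|\le1}\partial^2u(\zeta,\zeta)+|\partial u|+u\Bigr).$$
Let $\gamma:[0,1]\to\Omega$ be a smooth path with $\gamma'=\sum_jf_jX_j(\gamma)$ for smooth functions $f_j$.
If $u(\gamma(0))=0$, then $u(\gamma(1))=0$.
\end{theorem}

Let $(M,g)$ be a compact Riemannian manifold with a metric connection $D$. Consider a bundle of Lie
algebras over $M$ with typical fiber $(\fk,\la\cdot,\cdot\ra)$. Suppose it carries a connection, also called $D$, for which
the bracket and the inner product are parallel. Write $\cO_x$ for the cone of highest root vectors over $x$, and
$\Delta=\sum_jD^2_{e_j,e_j}$, where $\{e_j\}$ is an orthonormal frame of $TM$.

\begin{theorem}\label{mp}
Suppose that the holonomy group of the bundle contains $\Int(\fk)$. Let $W$ be a smooth field of
endomorphisms of Weyl type, and $\kappa$ a constant, such that
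\begin{equation}\label{pde}
\Delta W=(c+2)\kappa W-Q(W).
\end{equation}
If $S:=\kappa I+W$ satisfies $\la SE,E\ra\ge0$ for all $x\in M$ and $E\in\cO_x$, then $W\equiv0$.
\end{theorem}

\begin{proof}
Let $\mu$ be the minimum of $\la WE,E\ra$ over all $x\in M$ and all unit vectors $E\in\cO_x$. Suppose it is attained at
$(x_0,E_0)$. Assume that $W\not\equiv0$. Then $\mu<0$ by Lemma \ref{average}, while $\kappa+\mu\ge0$ by hypothesis.

\smallskip
{\bf Claim 1.} \textit{We have $\kappa+\mu=0$.}

Transport $E_0$ in parallel along the geodesics of $D$ through $x_0$. The second derivative test gives
$\la(\Delta W)E_0,E_0\ra\ge0$. The form of $W-\mu I$ is non-negative on $\cO_{x_0}$ and vanishes at $E_0$. By
\eqref{levi} and Lemma \ref{wilk}, $\la Q(W-\mu I)E_0,E_0\ra\ge0$. Hence \eqref{pde} and \eqref{shift} yield
\begin{eqnarray*}
0&\le&(c+2)\kappa\mu+(c+2)\mu^2-\la Q(W-\mu I)E_0,E_0\ra\\
&\le&(c+2)\,\mu\,(\kappa+\mu).
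\end{eqnarray*}
Since $\mu<0$, Claim 1 follows.

\smallskip
Thus the non-negative function $u(x,E)=\la S_xE,E\ra$, defined on the total space of the bundle of cones $\cO_x$,
vanishes at $(x_0,E_0)$.

\smallskip
{\bf Claim 2.} \textit{The zero set of $u$ is invariant under parallel transport.}

By \eqref{shift}, equation \eqref{pde} reads $\Delta S=(c+2)\kappa S-Q(S)$. Let $X_j$ be the horizontal lifts of
a local orthonormal frame $\{e_j\}$, and let $Y$ be the horizontal lift of $\sum_jD_{e_j}e_j$. Lemma \ref{wilk} gives
\begin{eqnarray*}
\sum_jX_jX_ju-Yu&=&\la(\Delta S)E,E\ra\\
&\le&(c+2)\kappa u+3\,\delta(S,E)\,\|S\|\,|\ad E|^2.
\end{eqnarray*}
Work in a relatively compact chart of the total space. The rank of $\ad E$ is constant, so each unit vector
$v\in\im(\ad E)$ equ$[z,E]$ with $z$ uniformly bounded. Formula \eqref{levi} and the chain rule then give
$$\delta(S,E)\le C\Bigl(-\inf_{|\zeta|\le1}\partial^2u(\zeta,\zeta)+|\partial u|\Bigr).$$
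So Theorem \ref{bony} applies in the chart. Covering a horizontal path by finitely many such charts proves Claim 2.

\smallskip
The holonomy group is transitive on the projectivization of $\cO_{x_0}$. Hence $u$ vanishes on all of
$\cO_{x_0}$, that is, $\la WE,E\ra=\mu|E|^2<0$ there. This contradicts Lemma \ref{average}.
\end{proof}

\section{Rigidity theorems for nearly K\"ahler manifolds}\label{sec3}

We shall apply Theorem \ref{mp} to simple ideals of the holonomy algebra of $D$, so that the hypothesis on the
holonomy group holds automatically. Splitting off a parallel part of the curvature and treating the remainder
by Riemannian holonomy theory is an idea of Cleyton and Swann \cite{cs}. We then have to show that the
torsion drops out of the Bochner formula, and that the relevant highest root vectors are detected by $B$.

\subsection{Geometry of the canonical connection}
Identify $X\wedge Y$ with the skew endomorphism $U\mapsto\la Y,U\ra X-\la X,U\ra Y$, and declare the
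$e_i\wedge e_j$, $i<j$, orthonormal. Our conventions are
$$R(X,Y)=[D_X,D_Y]-D_{[X,Y]},\qquad R(X,Y,Z,U)=\la R(X,Y)U,Z\ra.$$

Put $\tau_XY=-\frac12J(\nabla_XJ)Y$. The following facts are classical; see \cite{gray2,kirichenko,nagy1}.
\begin{enumerate}[(a)]
\item $\la\tau_XY,Z\ra$ is a $3$-form of type $(3,0)+(0,3)$, and the torsion of $D$ is $T=2\tau$.
\item The tensors $g$, $J$ and $\tau$ are $D$-parallel.
\item A complete strict nearly K\"ahler manifold is compact and has finite fundamental group.
\item A strict nearly K\"ahler $6$-manifold is Einstein, and $|(\nabla_XJ)Y|^2=\scal/30$ for unit vectors
$X,Y$ with $Y$ perpendicular to $X$ and $JX$.
\end{enumerate}
Since $\nabla=D-\tau$ and $D\tau=0$, the Riemannian curvature tensor $R^g$ satisfies
\begin{eqnarray}
(R-R^g)(X,Y,Z,U)&=&-2\la\tau_XY,\tau_ZU\ra+\la\tau_XZ,\tau_YU\ra\nonumber\\
&&-\la\tau_XU,\tau_YZ\ra.\label{diff}
\end{eqnarray}
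This gives \eqref{sec}. It also shows that $R$ is symmetric in its two pairs of arguments, and that the
cyclic sum of $R$ over its first three arguments is $D$-parallel. Pair symmetry means that
$R_x\in\Sym^2\fh_x$, where $\fh_x\subset\mathfrak u(T_xM)$ is the holonomy algebra of $D$.

The second Bianchi identity of a connection with torsion states that the cyclic sum of
$(D_XR)(Y,Z)+R(T(X,Y),Z)$ vanishes. For $\eta\in\fh_x$, the cyclic sum of
$$\la\eta,T(X,Y)\wedge Z\ra=T(X,Y,\eta Z)$$
equals $-(\eta\cdot T)(X,Y,Z)$, which is zero by (b). By pair symmetry the torsion term therefore drops out, and
\begin{equation}\label{bianchi}
(D_XR)(Y,Z)+(D_YR)(Z,X)+(D_ZR)(X,Y)=0.
\end{equation}

\begin{lemma}\label{rankone}
If $B\ge0$, then $\la RE,E\ra\ge0$ for every nilpotent element $E$ of rank one in
$\mathfrak u(T_xM)_\C=\mathfrak{gl}(T^{1,0}_xM)$.
\end{lemma}

\begin{proof}
Up to a scalar, such an element is
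\begin{eqnarray*}
E&=&(X-iJX)\wedge(Y+iJY)\\
&=&(X\wedge Y+JX\wedge JY)+i\,(X\wedge JY-JX\wedge Y),
\end{eqnarray*}
where $X,Y$ are unit vectors and $Y$ is perpendicular to $X$ and $JX$. The tensor $R$ is $J$-invariant in each
pair of arguments. Hence $\la RE,E\ra=4B(X,Y)$.
\end{proof}

\subsection{Decomposition of the curvature}
In this subsection and the next, $M$ is simply connected and strict. Fix $x_0\in M$ and put $V=T_{x_0}M$. Let
$H\subset\mathrm U(V)$ be the holonomy group of $D$, which is connected, and let $\fh$ be its Lie algebra. Denote by
$\cK\subset\Sym^2\fh$ the space of tensors that satisfy the first Bianchi identity. We identify $H$-invariant
subspaces with parallel subbundles.

\begin{lemma}\label{split}
There are mutually orthogonal, $H$-invariant complex subspaces $V_1,\dots,V_p$ of $V$, with $p\ge0$, and
ideals $\fk_i\subset\mathfrak{su}(V_i)$ of $\fh$, such that:
\begin{enumerate}[(i)]
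\item $\cK=\cK_1\oplus\dots\oplus\cK_p$, where $\cK_i=\cK\cap\Sym^2\fk_i$.
\item Every element of $\cK$ is Ricci-flat.
\item Each $\fk_i$ is a special unitary or a compact symplectic algebra, acting on $V_i$ by its standard representation.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\fb$ be the span of the images of all elements of $\cK$. It is an ideal of $\fh$, because $\cK$ is
$H$-invariant. Split $V=V_0\oplus V_1\oplus\dots\oplus V_p$ orthogonally, with $\fb$ acting trivially on $V_0$,
and irreducibly and non-trivially on each of the other summands.

Let $S\in\cK$. Then $S(\cdot,\cdot,Z,U)=0$ if $Z$ and $U$ lie in different summands, or both in $V_0$. By pair
symmetry and the Bianchi identity, $S(X,Y,Z,U)=0$ also for $X,Y\in V_i$ and $Z,U\in V_j$ with $i\ne j$.
So $S$ is a sum of curvature tensors $S_i$ on the spaces $V_i$, and $\im S_i\subset\im S$. It follows that
$\fb=\fk_1\oplus\dots\oplus\fk_p$, where $\fk_i$ acts irreducibly on $V_i$ and trivially on $V_i^\perp$. This
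proves (i). The spaces $V_i=\fk_iV$ are $J$-invariant. They are pairwise inequivalent $\fb$-modules, so $H$
permutes them. Being connected, $H$ preserves each $V_i$ and each $\fk_i$.

By Schur's lemma, the center of $\fk_i$ lies in the span of the endomorphism $J_i$ which equals $J$ on $V_i$ and
zero on $V_i^\perp$. Suppose $J_i\in\fk_i$. Then $J_i$ annihilates the $(3,0)$-part of $\tau$. On
$(3,0)$-forms with exactly $r$ factors from $V_i$, the derivation $J_i$ is multiplication by $-r\sqrt{-1}$. Hence
$\tau_X=0$ for $X\in V_i$, which contradicts strictness. So $\fk_i$ is semisimple and lies in
$\mathfrak{su}(V_i)$. A K\"ahler curvature tensor with values in $\mathfrak{su}(V_i)$ has vanishing Ricci form.
This proves (ii).

Simons' theorem on holonomy systems \cite{simons} says the following. Let a compact connected group $K$ act irreducibly
on a euclidean space, and let $S$ be an algebraic curvature tensor with values in its Lie algebra. If $K$ is not transitive on the unit
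sphere, then $S$ is $K$-invariant, and so is the curvature tensor of a symmetric space. A Ricci-flat symmetric space
is flat, and $\cK_i\ne0$. Hence the compact group generated by $\fk_i$ is transitive on the unit sphere of $V_i$. By the
classification of transitive actions on spheres \cite[7.13]{besse}, the only connected semisimple subgroups of a unitary
group with this property are the special unitary group and the compact symplectic group. This proves (iii).
\end{proof}

Let $R_0$ be the average of $R_{x_0}$ over the closure of $H$, extended to a parallel tensor field. The cyclic
sum of $R$ is parallel, so it agrees with that of $R_0$. Consequently
\begin{equation}\label{decomp}
R=R_0+W,\qquad W=W_1+\dots+W_p,
\end{equation}
where $W_i$ is a section of $\cK_i$. The $H$-invariant operator $R_0$ preserves the simple ideal $\fk_i$, and acts on
it as a constant $\kappa_i$. Thus $R$ preserves $\fk_i$, and
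\begin{equation}\label{block}
R|_{\fk_i}=\kappa_iI+W_i.
\end{equation}

\subsection{The Laplacian of the curvature}
For a symmetric endomorphism $S$ of $\Lambda^2V$ with eigenvalues $s_\alpha$ and orthonormal eigenvectors $\xi_\alpha$, the
Weitzenb\"ock operator acts on a tensor $\Phi$ by
$$q(S)\Phi=-\sum_\alpha s_\alpha\,\xi_\alpha\cdot(\xi_\alpha\cdot\Phi).$$
Since $\la\xi,e_k\wedge X\ra=\la\xi X,e_k\ra$, this is the same as
\begin{equation}\label{slots}
(q(S)\Phi)(X_1,\dots,X_r)=\sum_{s=1}^r\sum_k\bigl(S(e_k\wedge X_s)\cdot\Phi\bigr)(X_1,\dots,e_k,\dots,X_r),
\end{equation}
with $e_k$ in the $s$-th place.

\begin{lemma}\label{bochner}
The tensor $W$ in \eqref{decomp} satisfies $\Delta W=\frac12q(R)W$.
\end{lemma}

\begin{proof}
We use an orthonormal frame, sum over repeated indices, and suppress the last two indices of $W$. Since
$DW=DR$, identity \eqref{bianchi} gives
\begin{equation}\label{b2}
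D_kW_{ab}=D_aW_{kb}+D_bW_{ak}.
\end{equation}
As $W$ is Ricci-flat, contracting \eqref{b2} and using pair symmetry yields $D_kW_{kb}=0$. The Ricci identity of $D$ is
$$D^2_{X,Y}-D^2_{Y,X}=R(X,Y)\cdot{}-D_{T(X,Y)}.$$
Therefore
$$D^2_{k,a}W_{kb}=\bigl(R(e_k,e_a)\cdot W\bigr)_{kb}-T_{kal}\,D_lW_{kb}.$$
The torsion is skew in $k$ and $l$, so \eqref{b2} gives
$$T_{kal}\,D_lW_{kb}=\tfrac12T_{kal}\,(D_lW_{kb}-D_kW_{lb})=\tfrac12T_{kal}\,D_bW_{kl}.$$
In the indices $k,l$, the factor $T_{kal}$ has type $(2,0)+(0,2)$ and $D_bW_{kl}$ has type $(1,1)$.
Hence this term vanishes. Differentiating \eqref{b2}, we obtain
$$\Delta W_{ab}=\bigl(R(e_k,e_a)\cdot W\bigr)_{kb}+\bigl(R(e_k,e_b)\cdot W\bigr)_{ak}.$$
The right hand side is the contribution of the first two slots to \eqref{slots}. By pair symmetry,
$\Delta W$ also equals the contribution of the last two slots. Adding the two identities proves the lemma.
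\end{proof}

\begin{lemma}\label{equation}
Each $W_i$ is of Weyl type on $\fk_i$ and solves \eqref{pde} with $\kappa=\kappa_i$.
\end{lemma}

\begin{proof}
Write $\fk$, $\kappa$, $W$ for $\fk_i$, $\kappa_i$, $W_i$. For $S\in\Sym^2\fk$, the restriction of $q(S)$ to
$\fk\subset\Lambda^2V$ is $\sum_\alpha s_\alpha A_\alpha A_\alpha^T=S\#I$. The Weitzenb\"ock operator of a
Ricci-flat algebraic curvature tensor $W$ acts on $2$-forms as $-2W$. Hence $W\#I=-2W$.

On $\Sym^2\fk$ we have $\xi_\alpha\cdot W=[A_\alpha,W]$. Expanding the double commutator gives
$$\tfrac12q(S)W=\tfrac12\bigl((S\#I)W+W(S\#I)\bigr)-S\#W.$$
The orthogonal complement of $\fk$ in $\fh$ commutes with $\fk$, so it annihilates $\Sym^2\fk$. Thus
only the block \eqref{block} of $R$ contributes to $q(R)W$. Project Lemma \ref{bochner} onto the parallel
summand $\cK_i$ and take $S=\kappa I+W$. This gives
\begin{eqnarray*}
\Delta W&=&(c\kappa I-2W)W+2\kappa W-W\#W\\
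&=&(c+2)\kappa W-Q(W),
\end{eqnarray*}
which is \eqref{pde}.
\end{proof}

\subsection{Proofs of Theorems \ref{thmA}, \ref{thmB} and \ref{thmC}}
We can now put the pieces together.

\smallskip
{\bf Proof of Theorem \ref{thmA}.}
By (c) we may pass to the universal cover and assume that $M$ is compact and simply connected. The
implications (iii) $\Rightarrow$ (ii) $\Rightarrow$ (i) are immediate.

\smallskip
{\bf Claim 3.} \textit{Condition (i) implies (iv).}

By Lemma \ref{split}(iii), the complexification of $\fk_i$ is a special linear or a symplectic algebra. It acts
by the standard representation on $V_i^{1,0}$ and trivially on the orthogonal complement. In both cases the highest root
vectors are nilpotent of rank one. By Lemma \ref{rankone} and \eqref{block}, the form of $\kappa_iI+W_i$ is
non-negative on them. Since $\fk_i\subset\fh$, the holonomy group of the bundle $\fk_i$ contains $\Int(\fk_i)$.
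Lemma \ref{equation} and Theorem \ref{mp} now give $W_i=0$ for every $i$. Hence $R=R_0$ is parallel.

\smallskip
{\bf Claim 4.} \textit{Conditions (iv) and (v) are equivalent.}

If $DR=0$, then $D$ has parallel torsion and parallel curvature. By the theorem of Ambrose and Singer \cite{as},
the transvection group of $D$ acts transitively on $M$, and it preserves $g$ and $J$. Conversely, a homogeneous
$M$ is $3$-symmetric by \cite{butruille}. This means that each point is fixed by an automorphism of $(g,J)$ whose differential there is
$$\theta=-\tfrac12I+\tfrac{\sqrt3}2J.$$
The tensor $D_XR$ has type $(1,1)$ in each pair, so invariance of $DR$ under $\theta$ means
$D_{\theta X}R=D_XR$. As $\theta-I$ is invertible, $DR=0$.

\smallskip
{\bf Claim 5.} \textit{Condition (iv) implies (iii).}

The Lie algebra of the transvection group is $\fg=\fh\oplus V$, with
$$[\xi,X]=\xi X,\qquad[X,Y]=-R(X\wedge Y)-T(X,Y).$$
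It is a subalgebra of the isometry algebra of a compact manifold. So it is the direct sum of its center and of
compact simple ideals. Since $R$ is parallel, the holonomy theorem gives $\fh=\im R$. Define a symmetric bilinear form $\beta$ on
$\fg$ by
$$\beta(\xi+X,\eta+Y)=\la(R|_\fh)^{-1}\xi,\eta\ra+g(X,Y).$$
This is Kostant's form. It is $\ad$-invariant, because $R$ is $\fh$-invariant, $T$ is a $3$-form, and
$$\beta([X,Y],\xi)=-\la X\wedge Y,\xi\ra=\beta(X,[Y,\xi]).$$
In particular, the simple ideals and the center are mutually $\beta$-orthogonal.

The map $\theta$ preserves $T$ and $R$ and commutes with $\fh$. It therefore extends to an automorphism of $\fg$ of order three
which preserves $\beta$ and has fixed algebra $\fh$. Every $\theta$-invariant subspace $\fa$ splits as
$(\fa\cap\fh)\oplus(\fa\cap V)$.

Let $\fa$ be the sum of the ideals in the $\theta$-orbit of one simple ideal. On $\fa$ the form $\beta$ is a
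multiple of the Killing form. If $\fa\cap V=0$, then $\fa\subset\fh$ and $[\fa,V]\subset\fa\cap V=0$, which is impossible.
So $\fa$ meets $V$, and $\beta$ is positive definite on $\fa$. The center is $\theta$-invariant and meets $\fh$
trivially, so it lies in $V$. Thus $\beta$ is positive definite, and $R|_\fh>0$. Since $R$ vanishes on
$\fh^\perp$, condition (iii) holds. Theorem \ref{thmA} is proved.
\hfill$\square$

\smallskip
{\bf Proof of Theorem \ref{thmB}.}
By \eqref{sec} and (d),
$$B(X,Y)=\sigma(X,Y)+\sigma(X,JY)-\frac{\scal}{60}.$$
The assertion follows from Theorem \ref{thmA} and Butruille's list \eqref{four}.
\hfill$\square$

\smallskip
{\bf Proof of Theorem \ref{thmC}.}
Normalize the metric so that $\scal=30$. Then the Einstein constant is $5$.

\smallskip
{\bf Case 1.} Suppose $\sigma\ge1/4$. By Synge's theorem $M$ is simply connected, and by Theorem \ref{thmB} it is
one of the spaces \eqref{four}. Among these normal homogeneous spaces, only $\mathbb S^6$ and $\mathbb{CP}^3$
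have positive sectional curvature \cite{berger1}.

\smallskip
{\bf Case 2.} For the general statement, suppose that no $\varepsilon$ works. Then there are counterexamples
$(M_j,g_j,J_j)$ with $\sigma\ge1/4-\varepsilon_j>0$ and $\varepsilon_j\to0$. The Einstein equation gives
$\sigma\le5$, and Myers' theorem bounds the diameter by $\pi$. Klingenberg's estimate in even dimensions bounds
the injectivity radius below by $\pi/\sqrt5$.

After passing to a subsequence and applying diffeomorphisms, the Einstein metrics $g_j$ converge smoothly to a metric $g$. By (b) and (d),
all covariant derivatives of $J_j$ are uniformly bounded. So a further subsequence of the $J_j$ converges to a strict nearly
K\"ahler structure for $g$. Since $g$ has $\sigma\ge1/4$, it is one of the two metrics of Case 1.

Neither of these metrics has infinitesimal Einstein deformations; for $\mathbb{CP}^3$ see \cite{ms,schwahn}. By
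Koiso's theorem \cite[Chapter 12]{besse}, both are isolated among Einstein metrics, up to scaling and diffeomorphisms. Hence
$g_j$ is isometric to $g$ for large $j$. Then Case 1 applies to $M_j$, which is a contradiction.
\hfill$\square$

\subsection{Final remarks}\label{final}
We close with comments on the hypotheses and on what is left open.

\begin{remark}
The inequality in Theorem \ref{thmB} is attained on each of the three non-round spaces in \eqref{four}. Their holonomy
algebras are $\mathfrak{so}(3)$, $\mathfrak u(2)$ and $\mathfrak t^2$. In each case the orthogonal complement
in $\mathfrak{sl}(3,\C)$ contains a nilpotent element of rank one. For $\mathfrak{so}(3)$ take $vv^T$ with
$v^Tv=0$, and in the other two cases take a suitable elementary matrix. Such an element lies in the kernel of $R$, so $B$ has a zero.
Strict inequality therefore characterizes the round sphere.
\end{remark}

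\begin{remark}
Strictness cannot be dropped from Theorem \ref{thmA}. Small K\"ahler perturbations of the Fubini-Study metric
have $D=\nabla$ and positive curvature, but they are in general not homogeneous. In the proof, strictness gives the
Ricci-flatness in Lemma \ref{split}. It thus takes the place of the constant scalar curvature in Gray's theorem.
\end{remark}

\begin{remark}
By \eqref{sec}, the condition $\sigma\ge0$ is weaker than $\sigma^D\ge0$, and our argument does not reach it.
This question reduces to dimension six. By Nagy \cite{nagy2}, a complete simply connected strict nearly K\"ahler manifold is a
product of homogeneous factors, twistor spaces of positive quaternionic K\"ahler manifolds, and six-dimensional
factors. For a twistor factor of dimension greater than six, O'Neill's formula passes $\sigma\ge0$ to the base, which is then
symmetric by \cite{bsem}. For the six-dimensional factors, Theorem \ref{thmC} covers only the range
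$\sigma\ge(1-\varepsilon)\,\scal/120$, with an $\varepsilon$ that is not explicit.
\end{remark}

\end{document}
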